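\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{A short proof of the Johnson--Barron rate\\ in the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Johnson and Barron's $O(1/n)$ bounds for Fisher
information and relative entropy in the Central Limit Theorem, with the
same hypotheses and constants. The standardized score of a sum is the
conditional expectation of each of two orthogonal random variables, and the
theorem follows by computing the variance of a weighted average of the two.
We also give a brief proof of their convergence theorem without a rate, and
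show that the bounds hold for random vectors with no dependence on the
dimension.
\end{abstract}

\section{Introduction}

The information-theoretic approach to the Central Limit Theorem goes back
to Linnik (1959), and was developed by Brown (1982) and Barron (1986).
Explicit rates of order $1/n$, for summands satisfying a Poincar\'e
inequality, were found by Johnson and Barron (2004) and by Artstein, Ball,
Barthe and Naor (2004).

Our aim is to reduce the theorem of Johnson and Barron to a variance
calculation. Throughout, $X,X_1,X_2,\ldots$ are IID with mean $0$ and
variance $\sigma^2\in(0,\infty)$, and
$U_n=(X_1+\dots+X_n)/\sqrt{n\sigma^2}$. We write $D(Y)$ for the relative
entropy of $Y$ from the normal law with the same mean and variance. A
\emph{test function} is a $C^1$ function with bounded derivative.

\begin{definition}
A random variable $Y$ with finite variance has \emph{score} $\rho=\rho_Y$
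if $\E\rho(Y)^2<\infty$ and
\begin{equation}\label{eq:score}
\E[\rho(Y)g(Y)]=-\E g'(Y)\quad\text{for all test functions }g.
\end{equation}
Its Fisher information is $I(Y)=\E\rho(Y)^2$, or $\infty$ if there is no
score. Its standardized Fisher information is $J(Y)=I(Y)\Var Y-1$.
\end{definition}

This is the usual score $p'/p$. The weak differentiability assumed by
Johnson and Barron implies \eqref{eq:score}, on differentiating
$\E g(Y+u)$ at $u=0$. Both $D$ and $J$ are scale-invariant. Taking $g$
affine gives $\E\rho(Y)=0$ and $\E Y\rho(Y)=-1$, so if $Y$ is centred with
variance $v$ then $J(Y)=v\,\E(\rho(Y)+Y/v)^2$. If $Y'$ has finite variance
and is independent of $Y$, applying \eqref{eq:score} to $g(\,\cdot+Y')$
gives the formula of Stam (1959) and Blachman (1965),
\begin{equation}\label{eq:stam}
\rho_{Y+Y'}(Y+Y')=\E[\rho_Y(Y)\mid Y+Y'].
\end{equation}

\begin{definition}
The \emph{Poincar\'e constant} $R_Y$ is the least $c$ such that
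$\Var g(Y)\le c\,\E g'(Y)^2$ for all test functions $g$. The
\emph{restricted Poincar\'e constant} $R_Y^*$ is the least $c$ that works
for all test functions with $\E g'(Y)=0$.
\end{definition}

We write $R=R_X$ and $R^*=R^*_X$, so that $R\ge\max(R^*,\sigma^2)$. Johnson
and Barron allow all absolutely continuous $g$. That can only increase the
constants, so the following statement contains theirs.

\begin{theorem}[Johnson and Barron]\label{thm:main}
\textup{(a)} If $I(X)$ and $R^*$ are finite, then for all $n$
\[
J(U_n)\le\frac{2R^*}{2R^*+(n-1)\sigma^2}\,J(X).
\]
\textup{(b)} If $R$ is finite, then for all $n$
\[
D(U_n)\le\frac{2R}{2R+(n-1)\sigma^2}\,D(X)\le\frac{2R}{n\sigma^2}\,D(X).
\]
\end{theorem}

\begin{proof}
Part (a) is proved in Sections \ref{sec:kernel} and \ref{sec:rate}. Part
(b) follows from it in the usual way, which we give in full. Take
$\sigma=1$. Let $Z$ be an independent standard normal, and write
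$Y^{(t)}=\sqrt t\,Y+\sqrt{1-t}\,Z$. We quote two classical facts:
$R_Z=1$ (Chernoff (1981)), and de Bruijn's identity
\begin{equation}\label{eq:bruijn}
D(Y)=\int_0^1J(Y^{(t)})\,\frac{dt}{2t},
\end{equation}
valid for any $Y$ of mean $0$ and variance $1$ (Barron (1986), Lemma 1).

As in Borovkov and Utev (1984), conditioning on $Y$ shows that
\begin{equation}\label{eq:smooth}
R^*_{Y+bZ}\le R^*_Y+b^2.
\end{equation}
Indeed, let $W=Y+bZ$, let $\E g'(W)=0$, and put $G(y)=\E g(y+bZ)$. Then
$G'(Y)=\E[g'(W)\mid Y]$ has mean zero, and
\[
\Var g(W)=\Var G(Y)+\E\Var(g(W)\mid Y)\le (R^*_Y+b^2)\,\E g'(W)^2.
\]
So for $0<t<1$ the restricted constant of $X^{(t)}$ is at most
$tR^*+1-t\le R$, and $X^{(t)}$ has a score by \eqref{eq:stam}. The
normalized sum of $n$ copies of $X^{(t)}$ has the law of $U_n^{(t)}$. Hence
(a) gives $J(U_n^{(t)})\le 2R\,J(X^{(t)})/(2R+n-1)$, and we integrate using
\eqref{eq:bruijn}. The last inequality in (b) holds because $R\ge\sigma^2$.
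\end{proof}

{\bf Note:} Part (a) is the inequality that Johnson and Barron's proof
establishes. Their 2001 preprint states it with the factor rounded to
$2R^*/(n\sigma^2)$, for all $n$. If $2R^*\ge\sigma^2$, this follows from
(a). If $2R^*<\sigma^2$ and $J(X)>0$, it is false at $n=1$. Thus (a) gives
the rounded statement for every law for which that statement is true.

The bad case does occur. Let $Y$ be uniform on $[-\pi,\pi]$ and $X=Y+Z$, so
that $0<J(X)<\infty$. The condition $\E g'(Y)=0$ means $g(\pi)=g(-\pi)$, so
$R^*_Y\le1$ by Wirtinger's inequality. By \eqref{eq:smooth},
$2R^*\le4<1+\pi^2/3=\sigma^2$. Admitting all absolutely continuous $g$ does
not change $R^*$ here. To see this, approximate $g'$ in $L^2(X)$ by centred
bounded continuous functions. Since $X$ has a positive continuous density,
their primitives converge pointwise, and Fatou's lemma applies.

The original proof of (a) projects the unknown score of $U_n$ onto additive
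functions and differentiates the projection. It bounds the error through a
telescoping chain of $n$ further projections, and closes with a geometric
argument. Recent work of Deng, Wang and Xu (2026) follows the same route.
Artstein et al.\ (2004) use instead a variational formula for the Fisher
information of a marginal. Johnson (2020) uses the spectrum of a conditional
expectation operator and the Efron--Stein decomposition, and returns to the
Johnson--Barron projection inequality to bring in the Poincar\'e constant.
The proof below needs none of these tools. It differentiates only test
functions, so it raises no question of regularity.

Two of its ideas are borrowed. Nourdin, Peccati and Swan (2014) wrote the
standardized score of a sum in terms of the Stein kernel of one summand and
the score of another; the rates they deduced are for sums with an added
normal term. Courtade, Fathi and Pananjady (2019) constructed Stein kernels
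from a Poincar\'e inequality by a Hilbert space argument. We add a sharper
bound on the kernel, which cancels a factor of $I(X)$, and we average the
resulting representation with \eqref{eq:stam}. The argument can be viewed as
dual to that of Johnson and Barron, where the same cancellation appears.
For a different use of Stein kernels in this problem, see Dung (2022).

The last two sections are not needed for Theorem \ref{thm:main}. Section
\ref{sec:norate} proves the other theorem of Johnson and Barron.

\begin{theorem}[Johnson and Barron]\label{thm:conv}
If $J(U_m)<\infty$ for some $m$, then $J(U_n)\to0$.
\end{theorem}

Section \ref{sec:vec} adapts the proof of Theorem \ref{thm:main} to
$\mathbb R^d$. There $\nabla g$ replaces $g'$ in the definitions, and
$J(X)=\E|\rho(X)+X|^2$ when the covariance is the identity.

\begin{theorem}\label{thm:vec}
Let $X$ be a centred random vector with identity covariance and finite
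Poincar\'e constant $R$, and let $U_n=(X_1+\dots+X_n)/\sqrt n$. Then
\[
J(U_n)\le\frac{2R}{2R+n-1}\,J(X),\qquad D(U_n)\le\frac{2R}{2R+n-1}\,D(X).
\]
\end{theorem}

Deng, Wang and Xu (2026) obtain these bounds with $dR$ in place of $R$.
Maitre (2026) asks for $D(U_n)\le CD(X)/n$ with a universal $C$ when $X$ is
log-concave. Theorem \ref{thm:vec} gives this with $C=2R$, for any $X$.

\section{A bound on the Stein kernel}\label{sec:kernel}

In Sections \ref{sec:kernel}--\ref{sec:norate} we rescale so that
$\sigma=1$. We write $\rho=\rho_X$, $I=I(X)$, $J=J(X)=I-1$ and
$\xi(x)=\rho(x)+x$. Thus
\[
\E\xi(X)=\E X\xi(X)=0,\qquad \E\xi(X)^2=J.
\]

\begin{proposition}\label{prop:kernel}
If $I$ and $R^*$ are finite, there is a function $w$ with $\E w(X)=0$ and
$\E w(X)^2\le R^*J/I$ such that, for all test functions $g$,
\begin{equation}\label{eq:kernel}
\E[\xi(X)g(X)]=\E[w(X)g'(X)].
\end{equation}
\end{proposition}

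\begin{proof}
Subtract an affine function from $g$ to obtain $g_0$ with
$\E g_0(X)=\E g_0'(X)=0$. This leaves the left side of \eqref{eq:kernel}
unchanged. By \eqref{eq:score}, $g_0(X)$ is orthogonal to $\rho(X)$, so we
are free to change the coefficient of $\rho$ in $\xi$:
\[
\E[\xi(X)g(X)]=\E\big[(X+\rho(X)/I)\,g_0(X)\big].
\]
Now $\E(X+\rho(X)/I)^2=1-1/I=J/I$, and
$\E g_0(X)^2\le R^*\Var g'(X)$. By Cauchy--Schwarz,
\[
\big(\E[\xi(X)g(X)]\big)^2\le\frac{R^*J}{I}\,\E g'(X)^2.
\]
So $g'\mapsto\E[\xi(X)g(X)]$ is a well-defined linear functional on a
subspace of $L^2(X)$, with squared norm at most $R^*J/I$. The Riesz
representation theorem gives $w$. Taking $g(x)=x$ shows that $\E w(X)=0$.
\end{proof}

{\bf Note:} Equation \eqref{eq:kernel} says that $1+w$ is a Stein kernel
for $X$, that is, $\E Xg(X)=\E[(1+w(X))g'(X)]$. The bound of Courtade, Fathi
and Pananjady (2019) is $\E w(X)^2\le R-1$.

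\section{The rate from two representations}\label{sec:rate}

Fix $n\ge2$, since (a) is trivial for $n=1$. Put $S=X_1+\dots+X_n$ and
\[
A=\frac1n\sum_{i}\xi(X_i),\qquad
B=-\frac1{n(n-1)}\sum_{i\ne j}w(X_i)\rho(X_j).
\]

\begin{lemma}\label{lem:two}
$\rho_S(S)+S/n=\E[A\mid S]=\E[B\mid S]$.
\end{lemma}

\begin{proof}
The first equality is \eqref{eq:stam}, averaged over the summands. For the
second, let $g$ be a test function and $i\ne j$. Apply \eqref{eq:kernel} in
the variable $X_i$, and then \eqref{eq:score} in the variable $X_j$:
\[
\E[\xi(X_i)g(S)]=\E[w(X_i)g'(S)]=-\E[w(X_i)\rho(X_j)g(S)].
\]
Averaging over $i\ne j$ gives $\E[Ag(S)]=\E[Bg(S)]$ for every $g$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Clearly $n\E A^2=J$. The variable $B$ is the average of the $\binom n2$
terms
\[
B_{ij}=-\tfrac12\big(w(X_i)\rho(X_j)+w(X_j)\rho(X_i)\big),\qquad i<j,
\]
and $\E B_{ij}^2\le I\,\E w(X)^2\le R^*J$ by Proposition \ref{prop:kernel}.
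Since $w(X)$ and $\rho(X)$ are centred, $B_{ij}$ has mean zero in each of
its two variables separately. As in Hoeffding (1948), the $B_{ij}$ are
therefore orthogonal to one another and to every $\xi(X_k)$. Hence
\[
\E AB=0,\qquad n\E B^2\le\frac{2R^*}{n-1}\,J.
\]
Conditional expectation is a contraction in $L^2$, so for any $\lambda$,
Lemma \ref{lem:two} gives
\[
J(U_n)=n\E\big(\rho_S(S)+S/n\big)^2
\le n\E\big(\lambda A+(1-\lambda)B\big)^2
\le\Big(\lambda^2+(1-\lambda)^2\frac{2R^*}{n-1}\Big)J.
\]
For $\lambda=2R^*/(2R^*+n-1)$, the right side equals $\lambda J$.
\end{proof}

\section{Convergence without a Poincar\'e inequality}\label{sec:norate}

Here we use only the representation by $A$, together with Fourier inversion.
See Bobkov, Chistyakov and G\"otze (2014) for a much fuller Fourier analysis
of $J(U_n)$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{eq:stam}, adding an independent summand does not increase $I$.
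Thus $1+J(U_n)\le\frac{n}{km}(1+J(U_{km}))$ for $k=\lfloor n/m\rfloor\ge1$.
Grouping the summands in blocks of $m$, we may assume that $m=1$.

Let $\chi(t)=\E e^{itX}$. By \eqref{eq:score},
$\E[\rho(X)(e^{itX}-\chi(t))]=-it\chi(t)$. Cauchy--Schwarz gives
$t^2|\chi(t)|^2\le I(1-|\chi(t)|^2)$, which is the bound
$|\chi(t)|^2\le(1+t^2/I)^{-1}$ of Zhang (2007).

Put $V_n=\sqrt n\,A$ and $h_n(U_n)=\E[V_n\mid U_n]$, so that
$J(U_n)=\E h_n(U_n)^2\le J$. If $p_n$ is the density of $U_n$, then $h_np_n$
has Fourier transform
\[
\E[V_ne^{itU_n}]
=\E\big[\xi(X)\sqrt n\,(e^{itX/\sqrt n}-1)\big]\;\chi(t/\sqrt n)^{n-1}.
\]
The first factor has modulus at most $|t|\sqrt J$ and tends to
$it\,\E X\xi(X)=0$. For $n\ge5$, the second has modulus at most
$(1+t^2/(5I))^{-2}$, by Bernoulli's inequality. Dominated convergence and
Fourier inversion give $\|h_np_n\|_\infty\to0$. For every $T>0$,
\[
\E|h_n(U_n)|\le2T\|h_np_n\|_\infty+\sqrt J/T,
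\]
so $\E|h_n(U_n)|\to0$. Finally, for every $K$,
\[
J(U_n)=\E[h_n(U_n)V_n]\le K\,\E|h_n(U_n)|
+\big(J\,\E[V_n^2;\,|V_n|>K]\big)^{1/2}.
\]
The $V_n^2$ are uniformly integrable, because $V_n$ converges in law to
$N(0,J)$ and $\E V_n^2=J$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Random vectors}\label{sec:vec}

The one new point is that a score is a gradient, so it is enough to compare
$A$ and $B$ against gradients.

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Let $n\ge2$. Suppose first that $X$ has a score and that $S$ has a smooth
positive density $p_S$. Rotate so that $\E\rho(X)\rho(X)^T$ is diagonal,
with entries $I_1,\dots,I_d$. Then $J(X)=\sum_a(I_a-1)$. The proof of
Proposition \ref{prop:kernel}, applied to the $a$th coordinate of
$\xi(x)=\rho(x)+x$, gives a vector field $w_a$ with
\[
\E[\xi_a(X)g(X)]=\E[w_a(X)\cdot\nabla g(X)],\quad \E w_a(X)=0,\quad
I_a\,\E|w_a(X)|^2\le R(I_a-1).
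\]
Define $A$ and $B$ as before, replacing $w(X_i)\rho(X_j)$ by the vector
$M_{ij}=\sum_aw_a(X_i)\rho_a(X_j)$. Then
$\E|M_{ij}|^2=\sum_aI_a\E|w_a(X)|^2\le RJ(X)$. As in Section
\ref{sec:rate}, the choice $\lambda=2R/(2R+n-1)$ gives
\[
n\E|C|^2\le\lambda J(X),\qquad\text{where } C=\lambda A+(1-\lambda)B.
\]
For $\psi\in C_c^\infty(\mathbb R^d)$ and $i\ne j$, the identity
$\nabla\partial_a\psi=\partial_a\nabla\psi$ gives
\[
\E[\xi(X_i)\cdot\nabla\psi(S)]
=\sum_a\E[w_a(X_i)\cdot\partial_a\nabla\psi(S)]
=-\E[M_{ij}\cdot\nabla\psi(S)].
\]
Hence $\E[A\cdot\nabla\psi(S)]=\E[C\cdot\nabla\psi(S)]$.

Now $\E[A\mid S]=\nabla f(S)$, where $f(s)=\log p_S(s)+|s|^2/(2n)$. Take
$\eta\in C_c^\infty$ equal to $1$ near the origin, and put
$\psi_k(s)=k\,\eta(s/k^2)\tanh(f(s)/k)$. By dominated convergence,
$\nabla\psi_k(S)\to\nabla f(S)$ in $L^2$. So
$\E|\nabla f(S)|^2=\E[C\cdot\nabla f(S)]$, and by Cauchy--Schwarz
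\[
J(U_n)=n\E|\nabla f(S)|^2\le n\E|C|^2\le\lambda J(X).
\]

For general $X$, apply this to $X^{(t)}$ with $0<t<1$. The proof of
\eqref{eq:smooth}, without the mean zero restriction, shows that its
Poincar\'e constant is at most $tR+1-t\le R$. Thus
$J(U_n^{(t)})\le\lambda J(X^{(t)})$. Identity \eqref{eq:bruijn} holds
unchanged for centred vectors with identity covariance (Johnson and Suhov
(2001)), and gives the bound on $D$.

For the bound on $J$ we may assume that $J(X)<\infty$. By \eqref{eq:stam},
\[
\rho_{X^{(t)}}(X^{(t)})+X^{(t)}=\sqrt t\,\E[\xi(X)\mid X^{(t)}],
\]
so $J(X^{(t)})\le J(X)$. Also
$I(Y)=\sup_\varphi\E[2\operatorname{div}\varphi(Y)-|\varphi(Y)|^2]$, over
smooth compactly supported vector fields $\varphi$, so $I$ is lower
semicontinuous under convergence in law. Let $t\to1$.
\end{proof}

\end{document}
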